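\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{lemmaB}{Lemma B.1}
\newcommand{\ab}{\mathbf a}
\newcommand{\gb}{\mathbf g}
\newcommand{\ub}{\mathbf u}
\newcommand{\Rd}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Stagewise Compressive MUSIC: Joint Sparse Recovery from $k+1$ Sensors and Logarithmically Many Snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multiple measurement vector (MMV) problem, an $n\times r$ matrix with $k$ nonzero rows is to be recovered from $m$ sensors. MUSIC needs only $m=k+1$, but it requires $r=k$ independent snapshots. Compressive MUSIC allows $r<k$, but its guarantee requires at least $2k-r+1$ sensors. We give a polynomial-time algorithm that, for a Gaussian sensing matrix and any fixed signal with rows in general position, succeeds with $m=k+1$ and only $r=O(\log n)$. Once $r\ge C\log(en/k)$, it needs only $k+\lceil ke^{-r/C}\rceil$ sensors. In the sparse limit with $m/k$ bounded away from one, it succeeds above the curve $r\,[m/k-\log(1+m/k)]=2\log(n/k)$. We also prove that, for $r=o(k)$, no greedy selection rule succeeds below this curve, whatever score it uses. The logarithmic snapshot count and the exponential decay are likewise of the best possible order for greedy rules.
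\end{abstract}

\section{Introduction}

Compressive sensing \cite{Do06,CRT06} reconstructs a sparse vector from fewer linear measurements than it has coordinates. In the multiple measurement vector (MMV) problem, several vectors with a common support are measured by one matrix $A\in\Rd^{m\times n}$. Given $B\in\Rd^{m\times r}$, one solves
\begin{equation}\label{eq:mmv}
\text{minimize }\|X\|_0\quad\text{subject to }B=AX,
\end{equation}
where $\|X\|_0$ counts nonzero rows. We write $k$ for the sparsity of the true signal and assume that $B$ has rank $r$.

Two sensor counts serve as benchmarks. Identifying all signals with the same $A$ requires $m\ge 2k-r+1$ \cite{DE12}. For a fixed signal and a generic $A$, problem \eqref{eq:mmv} has a unique solution already at $m=k+1$, while at $m=k$ any $k$ columns explain the data. When $r=k$, the MUSIC algorithm \cite{Sch86,FB96} attains $k+1$ efficiently.

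For $r<k$, Kim, Lee and Ye \cite{KLY} introduced compressive MUSIC (CS-MUSIC). It finds $k-r$ support indices greedily and the other $r$ by a generalized MUSIC criterion. For Gaussian $A$ and noiseless data, their large system analysis requires $m\ge(1+\delta)(2k-r+1)$ together with
\begin{equation}\label{eq:kly}
m>\begin{cases}2(1+\delta)\,k\log(n-k)/r,& r\text{ fixed},\\
(1+\delta)^2\,[2-F(\alpha)]^2\,k,& r/k\to\alpha>0,\end{cases}
\end{equation}
where $F$ increases from $0$ to $1$. These conditions allow $m/k\to1$ only when $r/k\to1$.

We show that far fewer snapshots are enough. Let $\phi(x)=x-\log(1+x)$. Our algorithm, \emph{stagewise CS-MUSIC}, succeeds with high probability whenever
\begin{equation}\label{eq:main}
\frac r2\,\phi\Big(\frac mk\Big)\ \ge\ (1+\delta)\log\frac nk+C\log\frac{em}{m-k},
\end{equation}
where $C$ depends only on $\delta$. This condition is non-asymptotic, applies to every $m\ge k+1$, and does not involve the magnitudes or the condition number of the signal. We also prove a converse for all greedy rules, which differs from \eqref{eq:main} essentially in the coefficient of the last term.

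Section~\ref{sec:form} states the model, and Section~\ref{sec:review} reviews earlier guarantees. Section~\ref{sec:alg} describes the algorithm. Sections~\ref{sec:suff} and~\ref{sec:nec} give the sufficient and necessary conditions. Sections~\ref{sec:dis} and~\ref{sec:con} discuss them, and the longer proofs are in the appendices.

\section{Problem Formulation and Mathematical Preliminaries}\label{sec:form}

The $j$-th column of $A$ is $\ab_j$. For an index set $T$, the matrices $A_T$ and $X^T$ consist of the corresponding columns of $A$ and rows of $X$. A star denotes transposition, $R(\cdot)$ the range, and $P_I^\perp$ the orthogonal projection onto $R(A_I)^\perp$. Logarithms are natural.

\begin{definition}[Gaussian MMV model]\label{def:model}
Let $1\le r\le k<m<n$. The signal $X\in\Rd^{n\times r}$ is fixed and has support $S$ with $|S|=k$. Its nonzero rows are in general position, that is, any $r$ of them are linearly independent. The entries of $A$ are i.i.d.\ $\mathcal N(0,1)$, and we observe $A$ and $B=AX$. Indices outside $S$ are called \emph{wrong}.
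\end{definition}

General position is also assumed by the generalized MUSIC criterion of \cite{KLY}. Throughout, we put
\begin{equation}\label{eq:KhL}
K=\frac r2\,\phi\Big(\frac mk\Big),\qquad h=\frac{k(m-k)}m,\qquad
L=\log\frac nh=\log\frac nk+\log\frac m{m-k}.
\end{equation}
Note that $1/2\le h<\min\{k,m-k\}$. On $[0,\infty)$ we have $0\le\phi'\le1$, and
\begin{equation}\label{eq:phi}
\phi(\theta x)\ge\theta^2\phi(x)\quad(0\le\theta\le1),\qquad 0.3x\le\phi(x)\le x\quad(x\ge1).
\end{equation}
The first inequality follows from $\phi(x)=x^2\int_0^1t(1+tx)^{-1}dt$, and the second from convexity and $\phi(1)>0.3$. We also use $\sum_{j\le x}\binom nj\le(en/x)^x$ for real $0<x\le n$, and three standard facts.
\begin{itemize}
\item[(F1)] A $\beta$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $\beta t$ with probability at most $e^{-t^2/2}$ \cite{DS01}.
\item[(F2)] The singular values of a $d\times q$ standard Gaussian matrix, $q\le d$, lie within $\sqrt q+t$ of $\sqrt d$ with probability at least $1-2e^{-t^2/2}$ \cite{DS01}.
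\item[(F3)] If an $s\times r$ matrix has independent, centered, isotropic rows of subgaussian norm at most $\kappa$, its singular values lie within $O(\kappa^2(\sqrt r+t))$ of $\sqrt s$ with probability at least $1-2e^{-t^2}$ \cite[Theorem 4.6.1]{Ver18}.
\end{itemize}

\section{Conventional MMV Algorithms}\label{sec:review}

\subsection{Subspace and rank aware pursuits \cite{DE12,KLY,LBJ12,BD12,KC16,KWNS}}
Subspace-augmented MUSIC \cite{LBJ12} was found independently of CS-MUSIC and has an equivalent last step. Blanchard and Davies \cite{BD12} analyzed rank aware pursuit in the model of Definition~\ref{def:model} and obtained a condition of the form $m\ge Ck(1+r^{-1}\log n)$. Restricted isometry conditions that weaken as $r$ grows are given in \cite{LBJ12,KWNS}.

The work closest in aim to ours is that of Kim and Chung \cite{KC16}. They set out to approach $k+1$ efficiently for $r<k$, and they analyze a pursuit that selects $m-1$ candidates. We know of no earlier polynomial-time guarantee that reaches $m=k+1$ with $O(\log n)$ snapshots for arbitrary sparsity and arbitrary signals in general position.

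\subsection{Convex relaxation and message passing \cite{DT09,DD25}}
For $r=1$ and $k/n\to0$, the threshold of $l_1$ minimization is $2k\log(n/k)$ \cite{DT09}. For proportional $k$, $m$ and $n$, Dey and Donoho \cite{DD25} find that mixed norm minimization stays away from $m=k$ as $r$ grows. Their SteinSense algorithm does approach $m=k$ without knowing the signal distribution. Its threshold for $m/n$, derived for symmetric exchangeable row distributions, is the minimax risk of James--Stein shrinkage. This exceeds $k/n$ by a term of order $1/r$.

\subsection{Methods based on a source model \cite{KCJBY,ZBK,KM17}}
For independent Gaussian sources, Bayesian message passing is studied in \cite{KCJBY,ZBK}. Covariance methods can even identify supports larger than $m$ \cite{KM17}. These results use the source statistics, which we do not assume, so they are not comparable with ours.

\subsection{Main contributions of stagewise CS-MUSIC}
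The algorithm tolerates wrong indices, each of which costs one sensor. It uses a score whose sum over the missing support has a law that does not depend on $X$. It selects indices in batches, so that the number of stages does not enter the false alarm probability.

Several ingredients are borrowed. Selecting more than $k$ indices appears in \cite{Zh11,KC16}, and stagewise selection with false discovery control appears in StOMP \cite{DTDS12}. Our thresholds have the Benjamini--Hochberg form \cite{BH95}, applied to likelihood ratios as in \cite{WR22}. The weights in the score come from the Bartlett decomposition, as do those of the James--Stein covariance estimator \cite{JS61}.

\section{Generalized MUSIC Criterion with Stagewise Selection}\label{sec:alg}

We begin with a version of the criterion of \cite{KLY,LBJ12} that allows wrong indices. For an index set $I$, let $\hat I=\{j:\ab_j\in R([B\ A_I])\}$.

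\begin{lemma}\label{lem:music}
Suppose that any $m$ columns of $A$ are linearly independent, as holds almost surely, and that $|I\cup S|<m$. Then $\hat I=I\cup S$ if $|S\setminus I|\le r$, and $\hat I=I$ otherwise.
\end{lemma}
\begin{proof}
With $T=S\setminus I$, we have $R([B\ A_I])=R(A_I)+R(A_TX^T)\subset R(A_{I\cup S})$. Hence $\hat I\subset I\cup S$. An index $j\in T$ lies in $\hat I$ exactly when the $j$-th coordinate vector lies in $R(X^T)$. If $|T|\le r$, this always holds because $X^T$ has full row rank. If $|T|>r$, it never holds because $X^{T\setminus\{j\}}$ has full column rank.
\end{proof}

The algorithm has three parameters: an integer $k'$ with $k\le k'<m$, and numbers $\gamma,\tau>0$. Put $\mu=(m-1)/k'\ge1$. For a set $I$, put
\begin{equation}\label{eq:dsz}
d=m-|I|,\qquad \bar s=\frac{d-1}\mu=k'-\frac{|I|}\mu,\qquad z=(1+\gamma)\bar s .
\end{equation}
The number $\bar s$ will be an upper bound on the number of missing indices.

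\begin{definition}[Score]\label{def:score}
Suppose that $\bar s>r$ and that $P_I^\perp B$ has rank $r$. Let $\ub_1,\dots,\ub_r$ be the Gram--Schmidt vectors of its columns, taken in their given order. Define
\[
\begin{array}{llll}
\Pi_i=\ub_i\ub_i^*,&\nu_i=1,&b_i=d-2i+1&(1\le i\le r),\\
\Pi_0=P_I^\perp-\sum_{i=1}^r\Pi_i,\quad&\nu_0=d-r,\quad&b_0=-r.
\end{array}
\]
The score of $\ab\in\Rd^m$ is
\[
\ell_I(\ab)=D+\frac12\sum_{i=0}^r\frac{b_i}{z+b_i}\|\Pi_i\ab\|^2,\qquad
D=-\frac12\sum_{i=0}^r\nu_i\log\Big(1+\frac{b_i}z\Big).
\]
\end{definition}

This is the Gaussian log-likelihood ratio of variance $1+b_i/z$ against variance $1$ on the ranges of the $\Pi_i$. The next theorem shows that it separates the missing columns from the wrong ones.

\begin{theorem}\label{thm:score}
The score has the following properties.
\begin{itemize}
\item[(a)] For fixed $B$ and $A_I$, a standard Gaussian vector $\gb$ satisfies $\E e^{\ell_I(\gb)}=1$.
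\item[(b)] If $I$ is a nonrandom set and $T=S\setminus I$ satisfies $r<|T|\le\bar s$, then the score is almost surely defined, and
\[\E\exp\Big(-\gamma\sum_{j\in T}\ell_I(\ab_j)\Big)\le e^{-\gamma\bar sD}.\]
\item[(c)] $D\ge\frac r2\Phi_\gamma(\mu)$, where $\Phi_\gamma(\mu)=\int_0^1\phi\big(\frac{\mu u}{u+\gamma}\big)\,du$.
\end{itemize}
\end{theorem}
\begin{proof}See Appendix A.\end{proof}

Part (b) controls only the total score of the missing columns. This total may be spread evenly or carried by a few columns, so we let the data determine the batch size.

\medskip
\noindent{\bf (Algorithm: Stagewise CS-MUSIC)}
\begin{enumerate}
\item Set $I=\emptyset$.
\item If $|\hat I|<m$ and $R(B)\subset R(A_{\hat I})$, return the solution of $AX=B$ supported on $\hat I$.
\item Sort the scores $\ell_I(\ab_j)$, $j\notin I$, as $\ell_{(1)}\ge\ell_{(2)}\ge\cdots$. Find the \emph{smallest} $q\in\{1,\dots,k'-|I|\}$ with
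\begin{equation}\label{eq:rule}\ell_{(q)}\ge\tau+\log(k'/q).\end{equation}
Stop if the score is undefined or there is no such $q$.
\item Add the $q$ indices of largest score to $I$, and go to Step 2.
\end{enumerate}
\medskip

There are at most $m$ stages, and the total cost is $O(m^3n+mn\log n)$ real operations.

Almost surely, the algorithm never returns a wrong matrix. Indeed, fix $J$ with $|J|<m$ and $S\not\subset J$. Some column of $A_{S\setminus J}X^{S\setminus J}$ is a nondegenerate Gaussian vector independent of $A_J$, so $R(B)\not\subset R(A_J)$ almost surely. If $k$ is unknown, one can therefore try every value below $m$.

\section{Sufficient Conditions for Sparse Recovery using Stagewise CS-MUSIC}\label{sec:suff}

\subsection{A finite system bound}

\begin{theorem}\label{thm:finite}
In the Gaussian MMV model, put
\[
f=k'-k+1,\qquad s_0=\frac{m-k'+r}{\mu},\qquad\lambda=\log\frac{ek'}{s_0},\qquad
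x=\gamma\Big(\frac r2\Phi_\gamma(\mu)-\tau\Big)-(1+\gamma)\lambda .
\]
If $x\ge0$, stagewise CS-MUSIC fails to return $X$ with probability at most
\begin{equation}\label{eq:finite}
\Big(\frac{ne^{1-\tau}}f\Big)^f+k'e^{-xs_0}\sum_{j<f}\binom nj .
\end{equation}
\end{theorem}
\begin{proof}See Appendix B.\end{proof}

\begin{corollary}[Recovery from $k+1$ sensors]\label{cor:k1}
Let $m=k+1$ and $0<\varepsilon<1$. If
\[r\ge24\log(nk^3/\varepsilon),\]
then stagewise CS-MUSIC with $k'=k$, $\gamma=1/2$ and $\tau=\log(2en/\varepsilon)$ returns $X$ with probability at least $1-\varepsilon$.
\end{corollary}
\begin{proof}
Here $f=\mu=1$ and $s_0=r+1$. Integration gives $\Phi_{1/2}(1)=1+\log3-\frac54\log5>\frac1{12}$. Since $r\ge24$,
\[x\ge\frac12\Big(\frac r{24}-\tau-3\lambda\Big)\ge\frac12\log\frac{(r+1)^3}{2e^4}\ge1 .\]
Thus \eqref{eq:finite} is at most $\varepsilon/2+ke^{-r}\le\varepsilon$.
\end{proof}

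\subsection{Trade-off between sensors and snapshots}

\begin{theorem}[Main theorem]\label{thm:main}
For every $\delta\in(0,1)$ there are $C,c>0$ with the following property. If a Gaussian MMV model satisfies \eqref{eq:main}, then stagewise CS-MUSIC, with parameters depending only on $\delta,m,k,r$, returns $X$ with probability at least
\[1-2e^{-cr(m-k)}\ \ge\ 1-2n^{-c}.\]
\end{theorem}
\begin{proof}See Appendix C.\end{proof}

\begin{itemize}
\item If $n/k\to\infty$ and $r=o(\log(n/k))$, then $m=(2+o(1))\,k\log(n/k)/r$ sensors suffice, because $\phi(x)\sim x$. For $r=1$ this is the threshold of $l_1$ minimization.
\item There is an absolute constant $C_0$ such that, for $r\ge C_0\log(en/k)$, it suffices to take
\begin{equation}\label{eq:exp}m=k+\lceil ke^{-r/C_0}\rceil .\end{equation}
To see this, take $\delta=1/2$. The left side of \eqref{eq:main} is at least $0.15r$, and the right side is at most $(1.5+3C)r/C_0$.
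\end{itemize}

\subsection{Partial support recovery from noisy measurements}

The selection stages tolerate noise without additional sensors.

\begin{theorem}\label{thm:noise}
The constants in Theorem~\ref{thm:main} can be chosen so that the following also holds. Let $Y=AX+\sigma N$, where $N$ is standard Gaussian and independent of $A$. Let $r<s_1\le k$. Assume \eqref{eq:main}, and assume $\sigma\le c\,\sigma_{\min}(X^T)$ for all $T\subset S$ with $|T|=s_1$. Run the algorithm on $Y$, omitting Step 2. With probability at least $1-4e^{-cr(m-k)}$, its final set satisfies $|S\setminus I|<s_1$ and $|I|\le k+\delta h$.
\end{theorem}
\begin{proof}See Appendix C.\end{proof}

\section{Necessary Conditions for Greedy Recovery}\label{sec:nec}

\begin{definition}[Greedy rule]
A greedy rule selects distinct indices $j_1,j_2,\dots$, where $j_t$ maximizes
\[F_t(\ab_j;B,\ab_{j_1},\dots,\ab_{j_{t-1}})\]
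over the indices $j$ not yet selected. The $F_t$ are arbitrary measurable functions. Ties are broken by an independent, uniformly random ordering of the indices.
\end{definition}

The functions $F_t$ may have any computational cost and may be tuned to the distribution of $X$. The class contains thresholding, simultaneous orthogonal matching pursuit, MUSIC, CS-MUSIC with a greedy first step, and the selection steps of \cite{DE12,LBJ12,KC16,KWNS}.

It also contains stagewise CS-MUSIC. At each stage, take first any columns in $R([B\ A_I])$, and then take columns in decreasing order of $\ell_I$. Whether \eqref{eq:rule} has been met depends only on the columns already taken. In Theorem~\ref{thm:main}, this rule selects all of $S$ with fewer than $m-k$ wrong selections.

\begin{theorem}\label{thm:conv}
For every $\delta\in(0,1)$ there is $C$ with the following property. Suppose that $Cr\le k\le n/2$ and
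\begin{equation}\label{eq:conv}
\frac r2\,\phi\Big(\frac mk\Big)\le(1-\delta)\Big(\log\frac nk+\log\frac m{m-k}\Big)-C .
\end{equation}
Then there is a random signal, independent of $A$ and almost surely as in Definition~\ref{def:model}, on which every greedy rule fails. More precisely, with probability at least $1-7e^{-\min\{k,\log n\}/C}$, the rule makes more than $(m-k)e^{L/C}$ wrong selections before it has selected all of $S$.
\end{theorem}
\begin{proof}See Appendix D.\end{proof}

Together with Section~\ref{sec:suff}, this has three consequences for greedy rules that must work for every signal in general position. In each, $k\le n/2$ and $r=o(k)$.
\begin{itemize}
\item If $\log\frac{em}{m-k}=o(\log\frac nk)$, the phase boundary is asymptotically
\begin{equation}\label{eq:curve}r\Big[\frac mk-\log\Big(1+\frac mk\Big)\Big]=2\log\frac nk .\end{equation}
\item At $m=k+1$, the number of snapshots needed is of order $\log n$. If also $k=n^{o(1)}$, it is asymptotic to $\frac2{1-\log2}\log n\approx6.52\log n$.
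\item For $m\le2k$, success requires $m-k\ge c_0ne^{-r}$ with an absolute $c_0>0$. (Take $\delta=1/2$, and use $\phi(2)<1$ and $h<m-k$.) So the decay in \eqref{eq:exp} cannot be faster than exponential.
\end{itemize}

\section{Discussion}\label{sec:dis}

\subsection{Comparison with compressive MUSIC \cite{KLY}}
For fixed $r$ and $k/n\to0$, the factor $\log(n-k)$ in \eqref{eq:kly} becomes $\log(n/k)$. For $r/k\to\alpha>0$ and $k\gg\log n$, the count $[2-F(\alpha)]^2k$ becomes $k+1$. The requirement $m\ge2k-r+1$ is removed. This does not conflict with \cite{DE12}, because our probability statements, like the greedy analysis in \cite{KLY}, concern a signal chosen independently of $A$.

These improvements are for noiseless data. Theorem~\ref{thm:noise} with $s_1=r+1$ finds $k-r$ correct indices, but its noise hypothesis is not comparable with that of \cite{KLY}. We have not analyzed the final MUSIC step under noise.

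\subsection{Comparison with later guarantees \cite{BD12,DD25}}
Relative to $m\ge Ck(1+r^{-1}\log n)$, we reduce the leading term to exactly $k$, replace $\log n$ by $\log(n/k)$, and find the best constant for greedy rules in the sparse limit. Relative to SteinSense at fixed $k/n$, the excess $(m-k)/n$ falls from order $1/r$ to $e^{-\Omega(r)}$, and no distribution on the rows is assumed. The constant in \eqref{eq:exp} is not optimized and we report no simulations, so we claim no advantage over SteinSense for small $r$.

\section{Conclusions and Future Works}\label{sec:con}

With a Gaussian sensing matrix, logarithmically many snapshots suffice to reach the sensor count of MUSIC in polynomial time. In the sparse limit, \eqref{eq:curve} gives the exact trade-off for greedy rules.

Two questions remain open. First, we have not determined the best coefficient of $\log\frac m{m-k}$, which our bounds place between $1-\delta$ and $C$. Second, Theorem~\ref{thm:conv} concerns greedy rules only, and we do not know whether another polynomial-time method can cross \eqref{eq:curve}.

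\section*{Appendix A: Proof of Theorem~\ref{thm:score}}

Since $d>\bar s>r$, all the numbers $\bar s+b_i$ and $z+b_i$ are positive. Also,
\begin{equation}\label{eq:trace}
\sum_{i=0}^r\nu_ib_i=-r(d-r)+(rd-r^2)=0 .
\end{equation}
We use $\E\exp(t\chi^2_\nu/2)=(1-t)^{-\nu/2}$ for $t<1$.

(a) The variables $\|\Pi_i\gb\|^2$ are independent $\chi^2_{\nu_i}$. Hence $\E e^{\ell_I(\gb)}=e^D\prod_i(1+b_i/z)^{\nu_i/2}=1$.

(b) Let $s=|T|$. Condition on $A_I$, and identify $R(A_I)^\perp$ with $\Rd^d$. By general position, $X^T=VU$, where $V$ has $r$ orthonormal columns and $U$ is upper triangular and invertible. Complete $V$ to an orthogonal matrix $[V\ V']$. Then
\[G=[G_1\ G_2]=P_I^\perp A_T[V\ V']\]
is a $d\times s$ standard Gaussian matrix, and $P_I^\perp B=G_1U$. Since $U$ is triangular, the $\Pi_i$ are the projections obtained by applying Gram--Schmidt to $G_1$. Moreover, $\sum_{j\in T}\|\Pi_i\ab_j\|^2=\|\Pi_iG\|_F^2$.

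The first column of $G$ contributes a $\chi^2_d$ variable to $\|\Pi_1G\|_F^2$, and each other column contributes an independent $\chi^2_1$. The components of the other columns orthogonal to $\ub_1$ form an independent $(d-1)\times(s-1)$ standard Gaussian matrix. Repeating this argument $r$ times shows that the $\|\Pi_iG\|_F^2$ are independent chi-squared variables. Their degrees of freedom are $d+s-2i+1$ for $i\ge1$ and $(d-r)(s-r)$ for $i=0$. In both cases this equals $\nu_i(s+b_i)$.

Put
\[
\beta_i=1+\frac{\gamma b_i}{z+b_i}=\frac{(1+\gamma)(\bar s+b_i)}{z+b_i}>0,\qquad
H(t)=-\gamma tD-\frac12\sum_i\nu_i(t+b_i)\log\beta_i .
\]
The expectation in (b) equals $e^{H(s)}$. The function $H$ is affine with slope $\log\E e^{-\gamma\ell_I(\gb)}$. This slope is nonnegative by (a) and the convexity of $y\mapsto y^{-\gamma}$, so $H(s)\le H(\bar s)$. Finally, $-\log\beta\le1/\beta-1$ and \eqref{eq:trace} give
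\[
H(\bar s)+\gamma\bar sD\le\frac12\sum_i\nu_i\Big(\frac{z+b_i}{1+\gamma}-\bar s-b_i\Big)
=-\frac{\gamma}{2(1+\gamma)}\sum_i\nu_ib_i=0 .
\]

(c) For $0\le i\le r$, let
\[D_i=-\sum_{l=1}^i\log\frac{z+d-2l+1}z-(d-i)\log\frac{z-i}z .\]
Then $D_0=0$ and $D_r=2D$. With $y_i=(d-i)/(z-i+1)$,
\[D_i-D_{i-1}=(d-i)\log\frac{z-i+1}{z-i}-\log(1+y_i)\ge\phi(y_i).\]
Put $v_i=1-(i-1)/\bar s\ge1-(i-1)/r$. Since $\mu\ge1$,
\[y_i=\frac{\mu\bar s-(i-1)}{(1+\gamma)\bar s-(i-1)}\ge\frac{\mu v_i}{v_i+\gamma}.\]
The integrand defining $\Phi_\gamma$ is increasing, so its right-endpoint Riemann sum is at least the integral. Therefore $2D\ge r\Phi_\gamma(\mu)$. \qed

\section*{Appendix B: Proof of Theorem~\ref{thm:finite}}

Once a wrong column is selected, it affects all later scores. The following lemma handles this dependence.

\begin{lemmaB}
Let $\gb_1,\dots,\gb_M$ be i.i.d.\ with law $\pi$. Let $\emptyset=W_0\subset W_1\subset\dots\subset W_{t_*}$ be sets such that $W_{t+1}$ is determined by $W_0,\dots,W_t$ and by the labels and values of the points in $W_t$. Suppose that always $\pi(W_{t_*})\le p$, where $0<p<1$. Then $W_{t_*}$ contains $f$ or more points with probability at most $(eMp/f)^f$.
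\end{lemmaB}
\begin{proof}
Let $\pi_t=\pi(W_t)$, and let $M_t$ count the points in $W_t$. By induction, given the history up to time $t$, the other points are i.i.d.\ with law $\pi$ conditioned on the complement of $W_t$. Each enters $W_{t+1}$ with probability $\theta=(\pi_{t+1}-\pi_t)/(1-\pi_t)$. For $b>0$,
\[\theta(1+b)+(1-\theta)\Big(1+b\,\frac{p-\pi_{t+1}}{1-\pi_{t+1}}\Big)=1+b\,\frac{p-\pi_t}{1-\pi_t}.\]
Hence $(1+b)^{M_t}\big(1+b\frac{p-\pi_t}{1-\pi_t}\big)^{M-M_t}$ is a martingale, and $\E(1+b)^{M_{t_*}}\le(1+bp)^M$. Apply Markov's inequality with $b=f/(Mp)$.
\end{proof}

\emph{Step 1: admissible sets.} Call $I$ \emph{admissible} if $|I\setminus S|<f$ and $s=|S\setminus I|>r$. For such a set,
\begin{equation}\label{eq:adm}
s=k-|I|+|I\setminus S|\le k'-|I|\le\bar s\le k' .
\end{equation}
In particular $|I|\le k'-r-1$, which gives $\bar s\ge s_0$. Call an admissible set \emph{good} if
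\[\sum_{j\in S\setminus I}\ell_I(\ab_j)\ge\bar s\Big(\tau+\log\frac{ek'}{\bar s}\Big).\]
By Theorem~\ref{thm:score}(b), (c) and Markov's inequality, a fixed admissible set fails to be good with probability at most
\begin{equation}\label{eq:bad}
\exp\Big(-\gamma\bar s\Big[\frac r2\Phi_\gamma(\mu)-\tau-\lambda\Big]\Big).
\end{equation}
There are at most $k'$ possible values of $|I|$, and each determines $\bar s$. For each value, the set $S\setminus I$ can be chosen in at most $(ek'/\bar s)^{\bar s}\le e^{\lambda\bar s}$ ways, and $I\setminus S$ in at most $\sum_{j<f}\binom nj$ ways. So the second term of \eqref{eq:finite} bounds the probability that some admissible set is not good.

\emph{Step 2: progress.} If $I$ is good, then \eqref{eq:rule} holds for some $q\le s$. Otherwise, the $q$-th largest score in $S\setminus I$ would be below $\tau+\log(k'/q)$ for every $q\le s$. Summing over $q$ would give
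\[
\sum_{j\in S\setminus I}\ell_I(\ab_j)<s\tau+\log\frac{(k')^s}{s!}\le s\Big(\tau+\log\frac{ek'}s\Big)\le\bar s\Big(\tau+\log\frac{ek'}{\bar s}\Big),
\]
a contradiction. By \eqref{eq:adm}, such a $q$ lies in the range allowed by the algorithm.

\emph{Step 3: wrong indices.} Condition on $A_S$, which fixes $B$. We follow the algorithm while exposing the wrong columns gradually. At a stage with current set $I$, open the regions
\[\{\ab:\ell_I(\ab)\ge\tau+\log(k'/q)\},\qquad q=1,2,\dots,\]
one at a time, and expose every wrong column in each opened region. After region $q$ is opened, every column with score at or above its threshold is known. We can therefore decide whether \eqref{eq:rule} holds and, if it does, which indices are added.

Halt as soon as $f$ wrong columns have been exposed, or the current set is not admissible, or it is not good. Every selected wrong column has been exposed, so these decisions use only $A_S$ and exposed data.

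The regions within a stage are nested. By Theorem~\ref{thm:score}(a), region $q$ has Gaussian measure at most $e^{-\tau}q/k'$. The final values of $q$ in the completed stages sum to $|I|$, and in the current stage $q\le s$ by Step 2. By \eqref{eq:adm}, the union of all opened regions thus has measure at most
\[e^{-\tau}(|I|+s)/k'\le e^{-\tau}.\]
By Lemma B.1, the first term of \eqref{eq:finite} bounds the probability that $f$ wrong columns are exposed.

Outside the two exceptional events, the process halts at a set with $|I\setminus S|<f$ that is not admissible. Then $|S\setminus I|\le r$ and $|I\cup S|\le k'<m$. By Lemma~\ref{lem:music}, the algorithm returns $X$. \qed

\section*{Appendix C: Proof of Theorems~\ref{thm:main} and~\ref{thm:noise}}

\emph{Proof of Theorem~\ref{thm:main}:} Put $\epsilon=\delta/12$. Choose $\gamma\in(0,1]$ with $\int_0^1(\frac u{u+\gamma})^2du\ge1-\epsilon$, and set
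\[\eta=\gamma\epsilon/8,\qquad k'=k+\lfloor\eta h\rfloor,\qquad\tau=(1-4\epsilon)K .\]
Let $L'=\log\frac{em}{m-k}=\log(ek/h)$. We take $C$ large in terms of $\delta$. Condition \eqref{eq:main} then gives
\[1\le L'\le K/C,\qquad L+1\le K/(1+\delta)\le(1-6\epsilon)K .\]

Since $\mu\ge(m-1)/((1+\eta)k)$, it follows from \eqref{eq:phi} and $\phi'\le1$ that
\[\frac r2\Phi_\gamma(\mu)\ge\frac{1-\epsilon}{(1+\eta)^2}\Big(K-\frac r{2k}\Big)\ge(1-3\epsilon)K .\]
Since $m-k'\ge(m-k)/2$, we have $s_0\ge h/2$ and $\lambda\le2L'$. Consequently,
\begin{equation}\label{eq:x}x\ge8\eta K-4L'\ge5\eta K .\end{equation}
The rest of this proof uses only $x\ge4\eta K$.

For the second term of \eqref{eq:finite}, note that
\[\log k'\le L'+\log h\le3hL',\qquad
\log\sum_{j<f}\binom nj\le\eta h\log\frac{en}{\eta h}\le h(\eta K+1).\]
Since $xs_0\ge2\eta Kh$, that term is at most $e^{h(4L'-\eta K)}\le e^{-\eta Kh/2}$.

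For the first term, $f>\eta h$ gives
\[ne^{1-\tau}/f\le\eta^{-1}e^{L+1-\tau}\le\eta^{-1}e^{-2\epsilon K}\le e^{-\epsilon K}.\]
So that term is at most $e^{-\epsilon\eta Kh}$.

By \eqref{eq:phi}, $0.15\,r(m-k)\le Kh\le r(m-k)/2$. The lower bound gives the failure probability $2e^{-cr(m-k)}$. The upper bound and $h\ge1/2$ give $r(m-k)\ge2h\log(en/h)\ge\log n$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:noise}:} Use the same parameters, and take $c\le\eta/224$. In Appendix B, require $s\ge s_1$ in the definition of an admissible set, and condition on $N$ as well as $A_S$ in Step 3. Only \eqref{eq:bad} needs a new proof.

Fix an admissible $I$ and use the notation of Appendix A. Put $\tilde N=P_I^\perp N$ and $E=\sigma U^{-1}$. Adding rows cannot decrease the least singular value of $X^T$, so $\|E\|\le c$. We have
\[P_I^\perp Y=(G_1+\tilde NE)U .\]
Let $\Sigma=\Id+E^*E=U_1^*U_1$ with $U_1$ upper triangular. The matrix $G_1'=(G_1+\tilde NE)U_1^{-1}$ is standard Gaussian, is independent of $G_2$, and yields the same $\Pi_i$ as $P_I^\perp Y$. The bound of Theorem~\ref{thm:score}(b) therefore holds for the total score of the columns of $[G_1'\ G_2]$. The total score we need is that of $[G_1\ G_2]$.

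To compare the two, write $G_1'G_1'^*=G_1''G_1''^*$ with $G_1''=(G_1+\tilde NE)\Sigma^{-1/2}$. By (F1), both $\|G_1\|_F$ and $\|\tilde N\|_F$ are at most $2\sqrt{dr}$, except with probability $2e^{-dr/2}$. On that event,
\[\|G_1''-G_1\|_F\le4c\sqrt{dr},\qquad\|G_1''\|_F+\|G_1\|_F\le8\sqrt{dr}.\]
Since $|b_i|/(z+b_i)\le1/\gamma$, the two total scores differ by at most $16c\,dr/\gamma$. As $d\le2\mu\bar s$ and $r\mu\le7K$, this is at most $\eta K\bar s/\gamma$.

Thus \eqref{eq:bad} is multiplied by $e^{\eta K\bar s}$, and $2e^{-dr/2}$ is added. The added term is at most twice \eqref{eq:bad}, because $d\ge\bar s\,\Phi_\gamma(\mu)$ and $\gamma\le1$. So the second term of \eqref{eq:finite} is at most tripled, with $x$ replaced by $x-\eta K$. By \eqref{eq:x}, $x-\eta K\ge4\eta K$, and the preceding estimates apply. The run therefore reaches a set with $|S\setminus I|<s_1$, with the stated probability. Afterwards $I$ can only grow, and always $|I|\le k'\le k+\delta h$. \qed

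\section*{Appendix D: Proof of Theorem~\ref{thm:conv}}

A greedy run is unchanged when columns that it has not selected are deleted. A similar invariance is used in scenario optimization \cite{CG08}. We combine it with a change of measure.

\emph{Step 1: parameters.} Choose $\epsilon$ small in terms of $\delta$, then $C_1$ large in terms of $\epsilon$, and then $C$ large in terms of both. The constants in $O(\cdot)$ are absolute. By \eqref{eq:conv} and \eqref{eq:phi}, we have $L\ge C$ and $rm/k\le7L$. Define
\[
s=\min\{k,\lceil C_1(m-k+7L)\rceil\},\quad d=m-k+s,\quad\rho=\frac ds,\quad
q=\Big\lfloor\frac{\epsilon^3s}r\Big\rfloor,\quad w=\lfloor(m-k)e^{L/C}\rfloor .
\]
Then $s\ge C_1r$, so $q\ge\epsilon^3s/(2r)$ and $qL\ge\epsilon^3s/14$. Also $1<\rho\le(1+\epsilon)m/k$, so
\begin{equation}\label{eq:rho}
r\rho=O(L),\qquad\frac r2\phi(\rho)\le(1-\delta+O(\epsilon))L .
\end{equation}
Using $r\le7L$ for the first entry of the minimum and $q\le\epsilon^3s/r$ for the second, we get
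\begin{equation}\label{eq:count}
\log\binom sq\le q\log\frac{2er}{\epsilon^3}\le\min\Big\{\frac{\epsilon^2qL}2,\frac{\epsilon^2s}{16}\Big\}.
\end{equation}
Finally, $m-k=hm/k\le7Lh$ and $q\le9C_1L(m-k)$. Since $n-k\ge n/2$,
\begin{equation}\label{eq:frac}
\frac{q+w}{n-k}\le14L\,(9C_1L+e^{L/C})\,e^{-L}\le e^{-(1-\epsilon)L}.
\end{equation}

\emph{Step 2: the signal.} Split $S$ into a set $T$ of size $s$ and a remainder $S_0$. Let the rows of $X^T$ be i.i.d.\ standard Gaussian vectors conditioned on having squared norm in $[r,(1+\epsilon)r]$. This event has positive probability for every $r$, and its probability tends to $1/2$ as $r\to\infty$. Its probability is therefore at least some $p_\epsilon>0$ independent of $r$. Independently, let $X^{S_0}$ have i.i.d.\ $\mathcal N(0,\Lambda^2)$ entries. The rows are almost surely in general position.

The rows of $X^T$ are centered, their covariance is a multiple of $\Id$ with factor in $[1,1+\epsilon]$, and their subgaussian norm is bounded in terms of $p_\epsilon$. By (F3), the spectrum of $(X^T)^*X^T$ lies in $[(1-\epsilon)s,(1+3\epsilon)s]$, except with probability $2e^{-s/C_1}$. Any $q$ rows have total squared norm at most $2\epsilon^3s$. On the same event, therefore, every $J\subset T$ of size $q$ satisfies
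\begin{equation}\label{eq:omega}
(1-3\epsilon)s\,\Id\preceq\Omega_J:=(X^{T\setminus J})^*X^{T\setminus J}\preceq(1+3\epsilon)s\,\Id .
\end{equation}

Put $\tilde A=P_{S_0}^\perp A$ and $\tilde B=\tilde A_TX^T$. Their columns lie in a space of dimension $d$, and
\[B=A_{S_0}\big(X^{S_0}+A_{S_0}^\dagger A_TX^T\big)+\tilde B .\]
Given $A$ and $X^T$, the term $A_{S_0}^\dagger A_TX^T$ is a fixed shift of the Gaussian matrix $X^{S_0}$. Its effect in total variation vanishes as $\Lambda\to\infty$. By dominated convergence, we can fix $\Lambda$ so that the law of $(A,B)$ is within $e^{-s}$ of that of $(A,B')$, where $B'=A_{S_0}X^{S_0}+\tilde B$. From now on the rule is run on $B'$.

\emph{Step 3: deletion.} For $J\subset T$ of size $q$, run the rule on the same data $B'$ with the columns in $T\setminus J$ deleted. Let $\mathcal E_J$ be the event that this run selects all of $J$ while making at most $w$ wrong selections.

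Suppose the original run selects all of $S$ with at most $w$ wrong selections. Let $J$ consist of the first $q$ members of $T$ that it selects. The two runs agree until all of $J$ is selected, so $\mathcal E_J$ occurs. It remains to bound $\sum_J\Pb(\mathcal E_J\text{ and \eqref{eq:omega} holds for }J)$.

\emph{Step 4: change of measure.} Fix $J$, and condition on $A_{S_0}$ and $X^{S\setminus J}$, with \eqref{eq:omega} holding for $J$. Then
\[\tilde B=\tilde A_JX^J+Z\Omega_J^{1/2},\]
where $Z$ is a $d\times r$ standard Gaussian matrix independent of $X^J$ and of the undeleted columns.

Let $\Pb_0$ be the law of $\tilde B$ and the undeleted columns when $X^J$ is replaced by $0$. Under $\Pb_0$, the $n-k+q$ columns indexed by $J\cup S^c$ are i.i.d.\ and independent of $B'$. The rule therefore selects them in a uniformly random order. On $\mathcal E_J$, all of $J$ lies among the first $q+w$ of them. By \eqref{eq:frac},
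\begin{equation}\label{eq:null}\Pb_0(\mathcal E_J)\le e^{-(1-\epsilon)qL}.\end{equation}

The density of $X^J$ is at most $p_\epsilon^{-q}$ times the standard Gaussian density. Hence $d\Pb/d\Pb_0\le p_\epsilon^{-q}\mathcal L$, where $\mathcal L$ is the likelihood ratio for a standard Gaussian $X^J$. Let $\sigma_l$ and $\mathbf p_l$ be the singular values and left singular vectors of $\tilde A_J$. Let $\omega_i$ and $\mathbf v_i$ be the eigenvalues and eigenvectors of $\Omega_J$. A Gaussian $X^J$ raises the variance of $\mathbf p_l^*\tilde B\mathbf v_i$ from $\omega_i$ to $\omega_i+\sigma_l^2$, keeps these coordinates independent, and leaves the others unchanged. Thus
\begin{equation}\label{eq:lr}
2\log\mathcal L=\sum_{l=1}^q\sum_{i=1}^r\Big[\frac{\sigma_l^2\,(\mathbf p_l^*\tilde B\mathbf v_i)^2}{\omega_i(\omega_i+\sigma_l^2)}-\log\Big(1+\frac{\sigma_l^2}{\omega_i}\Big)\Big].
\end{equation}

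We bound this under $\Pb$. By (F2), all $\sigma_l$ lie within $\epsilon\sqrt d$ of $\sqrt d$, except with probability $2e^{-\epsilon^2s/8}$. Suppose they do, and let $P$ be the projection onto $R(\tilde A_J)$. Given $\tilde A_J$ and $X^J$, the norm $\|P\tilde B\|_F$ is a $\sqrt{2s}$-Lipschitz function of $Z$. Its second moment is
\[\|\tilde A_JX^J\|_F^2+q\operatorname{tr}\Omega_J\le(1+O(\epsilon))\,qrs(1+\rho).\]
By (F1) and $r\rho=O(L)$, except with probability $e^{-\epsilon^2qL}$,
\[\|P\tilde B\|_F^2\le qrs(1+\rho)+O(\epsilon qsL).\]
Substituting into \eqref{eq:lr} and using \eqref{eq:rho}, we obtain
\begin{align*}
\log\mathcal L&\le\frac{(1+O(\epsilon))\rho}{2s(1+\rho)}\|P\tilde B\|_F^2-\frac{qr}2\big(\log(1+\rho)-O(\epsilon)\big)\\
&\le\frac{qr}2\phi(\rho)+O(\epsilon qL)\ \le\ (1-\delta+O(\epsilon))\,qL .
\end{align*}
Together with \eqref{eq:null} and $p_\epsilon^{-1}\le e^{\epsilon L}$, this gives the conditional bound
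\[\Pb(\mathcal E_J)\le2e^{-\epsilon^2s/8}+e^{-\epsilon^2qL}+e^{-(\delta-O(\epsilon))qL}.\]

\emph{Step 5: conclusion.} Sum over $J$ using \eqref{eq:count}, and add the two errors from Step 2. The rule selects all of $S$ with at most $w$ wrong selections with probability at most
\[2e^{-s/C_1}+e^{-s}+2e^{-\epsilon^2s/16}+e^{-\epsilon^2qL/2}+e^{-\delta qL/2}\le7e^{-s/C}.\]
Since $m-k+L\ge h+\log(n/h)\ge\log n$, we have $s\ge\min\{k,\log n\}$. \qed

\begin{thebibliography}{99}
\bibitem{Do06} D. L. Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{CRT06} E. Cand\`es, J. Romberg, and T. Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{DE12} M. E. Davies and Y. C. Eldar, ``Rank awareness in joint sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
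\bibitem{Sch86} R. Schmidt, ``Multiple emitter location and signal parameter estimation,'' \emph{IEEE Trans. Antennas Propag.}, vol. 34, 1986.
\bibitem{FB96} P. Feng and Y. Bresler, ``Spectrum-blind minimum-rate sampling and reconstruction of multiband signals,'' in \emph{Proc. ICASSP}, 1996.
\bibitem{KLY} J. M. Kim, O. K. Lee, and J. C. Ye, ``Compressive MUSIC: A missing link between compressive sensing and array signal processing,'' arXiv:1004.4398.
\bibitem{DS01} K. R. Davidson and S. J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol. I, 2001.
\bibitem{Ver18} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{LBJ12} K. Lee, Y. Bresler, and M. Junge, ``Subspace methods for joint sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{BD12} J. D. Blanchard and M. E. Davies, ``Recovery guarantees for rank aware pursuits,'' \emph{IEEE Signal Process. Lett.}, vol. 19, pp. 427--430, 2012.
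\bibitem{KC16} K. S. Kim and S.-Y. Chung, ``Greedy subspace pursuit for joint sparse recovery,'' arXiv:1601.07087.
\bibitem{KWNS} J. Kim, J. Wang, L. T. Nguyen, and B. Shim, ``Joint sparse recovery using signal space matching pursuit,'' arXiv:1912.12804.
\bibitem{DT09} D. L. Donoho and J. Tanner, ``Counting faces of randomly projected polytopes when the projection radically lowers dimension,'' \emph{J. Amer. Math. Soc.}, vol. 22, 2009.
\bibitem{DD25} A. Dey and D. Donoho, ``Optimal vector compressed sensing using James Stein shrinkage,'' arXiv:2505.00326.
\bibitem{KCJBY} J. Kim, W. Chang, B. Jung, D. Baron, and J. C. Ye, ``Belief propagation for joint sparse recovery,'' arXiv:1102.3289.
\bibitem{ZBK} J. Zhu, D. Baron, and F. Krzakala, ``Performance limits for noisy multi-measurement vector problems,'' arXiv:1604.02475.
\bibitem{KM17} S. Khanna and C. R. Murthy, ``On the support recovery of jointly sparse Gaussian sources using sparse Bayesian learning,'' arXiv:1703.04930.
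\bibitem{Zh11} T. Zhang, ``Sparse recovery with orthogonal matching pursuit under RIP,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{DTDS12} D. L. Donoho, Y. Tsaig, I. Drori, and J.-L. Starck, ``Sparse solution of underdetermined systems of linear equations by stagewise orthogonal matching pursuit,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{BH95} Y. Benjamini and Y. Hochberg, ``Controlling the false discovery rate: A practical and powerful approach to multiple testing,'' \emph{J. Roy. Statist. Soc. B}, vol. 57, 1995.
\bibitem{WR22} R. Wang and A. Ramdas, ``False discovery rate control with e-values,'' \emph{J. Roy. Statist. Soc. B}, vol. 84, 2022.
\bibitem{JS61} W. James and C. Stein, ``Estimation with quadratic loss,'' in \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, 1961.
\bibitem{CG08} M. C. Campi and S. Garatti, ``The exact feasibility of randomized solutions of uncertain convex programs,'' \emph{SIAM J. Optim.}, vol. 19, 2008.
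\end{thebibliography}
\end{document}
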